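\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title[The isoperimetric problem for helicity]{Compactly supported solutions to the relaxed isoperimetric problem for helicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem, posed by Cantarella, DeTurck, Gluck, and Teytel, of maximizing the helicity of a divergence-free field in $\R^3$ when its energy and the volume of its domain are prescribed. No geometric restriction is placed on the domains. We prove that the supremum over smooth domains is achieved by a density $0\le\theta\le1$, that maximizing sequences converge to optimal densities up to subsequences and translations, and that every optimal density has compact support. On an open set carrying more than two thirds of the energy we have $\theta=1$, and there the optimal field is an analytic Beltrami field whose length tends to a constant at the boundary. Whether $\theta$ takes only the values $0$ and $1$ is left open.
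\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

We are concerned with the maximization of the helicity
\begin{equation}\label{eq:H}
H(B)=\int_{\R^3}B\cdot\cK B\,dx,\qquad \cK B(x):=\frac1{4\pi}\int_{\R^3}B(y)\times\frac{x-y}{|x-y|^3}\,dy,
\end{equation}
among the fields $B\in L^2(\R^3,\R^3)$ such that
\begin{equation}\label{eq:con}
\Div B=0\ \text{ in }\R^3,\qquad B=0\ \text{ outside }\Omega,\qquad \int_{\R^3}|B|^2\,dx=1,
\end{equation}
where the set $\Omega\subset\R^3$ is itself unknown and only its volume is given. Helicity measures the average linking of the field lines and is conserved in ideal magnetohydrodynamics \cite{Moffatt,Woltjer}. The question is therefore which shape allows a given amount of plasma to store a given helicity with the least magnetic energy. If $\Omega$ is smooth and bounded, then the maximum $\nu(\Omega)$ of \eqref{eq:H} under \eqref{eq:con} is the largest eigenvalue of the Biot--Savart operator of $\Omega$, and the \emph{isoperimetric problem for helicity} reads
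\begin{equation}\label{eq:iso}
\Lambda:=\sup\left\{\frac{\nu(\Omega)}{|\Omega|^{1/3}}:\Omega\subset\R^3\text{ is a smooth bounded domain}\right\}.
\end{equation}

Problem \eqref{eq:iso} was posed in \cite{CDGT}. It is proved there that, if a smooth domain is optimal, then its optimal field has constant length on the boundary, and the boundary consists of tori. In particular, the ball is not optimal. The authors of \cite{CDGT} expect maximizing sequences to converge to a singular object. A companion problem is to minimize $\mu_1(\Omega)|\Omega|^{1/3}$, where $\mu_1(\Omega)$ is the first positive eigenvalue of the self-adjoint curl operator of \cite{YG}. The number $1/\mu_1(\Omega)$ is obtained by adding to \eqref{eq:con} the orthogonality to the harmonic fields tangent to $\partial\Omega$, so $\mu_1(\Omega)\ge1/\nu(\Omega)$, with equality if $\Omega$ is simply connected. Obstructions to the optimality of smooth axisymmetric domains for $\mu_1$ were found in \cite{EPS,Gerner1}.

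As for existence, the results we know of confine the domains to a class in which they cannot degenerate: convex domains, or uniformly H\"older domains inside a fixed container, in \cite{EGPS}, and domains with a uniform ball condition in \cite{Gerner2}. Without such restrictions, a maximizing sequence may split, develop long tentacles, or break into thinner and thinner layers, and no symmetrization is available to prevent this. The sharp form of the conformally invariant bound for $H$ in terms of the $L^{3/2}$-norm was recently found in \cite{WZ}, but this bound does not yield the value of \eqref{eq:iso}.

Here we impose no restriction, and we describe the possible limits by means of densities. Let $|\cdot|_p$ be the norm of $L^p(\R^3)$. We call $(\theta,B)$ an \emph{admissible pair} if $\theta\colon\R^3\to[0,1]$ is integrable, $B\ne0$, $\Div B=0$, and
\[
W(\theta,B):=\int_{\R^3}\frac{|B|^2}{\theta}\,dx<\infty,
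\]
with the conventions $0/0=0$ and $s/0=\infty$ for $s>0$. One should think of $\theta$ as the local volume fraction of a finely layered domain, and of $B$ as the local average of the field. The quotient
\[
Q(\theta,B):=\frac{H(B)}{W(\theta,B)\,|\theta|_1^{1/3}}
\]
reduces to the one behind \eqref{eq:iso} when $\theta=\one_\Omega$. It is invariant under translations, dilations, and multiplication of $B$ by a constant. We say that an admissible pair is \emph{optimal} if $Q(\theta,B)=\Lambda$, and \emph{normalized} if $W(\theta,B)=3|\theta|_1$.

We start with the existence of an optimal pair.

\begin{Th}\label{th:main}
Every admissible pair satisfies $Q(\theta,B)\le\Lambda$, and an optimal pair exists. Moreover, there is a universal constant $C$ such that, for every optimal pair, $\theta$ and $B$ vanish a.e.\ outside a ball of radius $C|\theta|_1^{1/3}$.
\end{Th}

The next statement shows that the optimal pairs are exactly the limits of the maximizing sequences for \eqref{eq:iso}.

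\begin{Th}\label{th:comp}
(i) Let $(\theta_n,B_n)$ be normalized pairs with $|\theta_n|_1=1$ and $Q(\theta_n,B_n)\to\Lambda$. Then, up to a subsequence and translations, $(\theta_n,B_n)$ converges weakly in $L^2$ to a normalized optimal pair $(\theta,B)$ with $|\theta|_1=1$. The convergence is strong if $\theta$ is a characteristic function.

(ii) For every optimal pair $(\theta,B)$ there exist smooth simply connected domains $\Omega_n$, contained in a fixed ball, and admissible pairs $(\one_{\Omega_n},B_n)$ that converge weakly in $L^2$ to $(\theta,B)$ and satisfy $Q(\one_{\Omega_n},B_n)\to\Lambda$.
\end{Th}

We also obtain the free boundary problem that optimal pairs solve. No regularity is assumed beforehand.

\begin{Th}\label{th:reg}
Let $(\theta,B)$ be a normalized optimal pair and let $\lambda:=\Lambda^{-1}|\theta|_1^{-1/3}$.

(i) We have $\theta=\min\{|B|,1\}$, and there exists $A\in L^\infty(\R^3,\R^3)$ such that
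\[
B=\theta A,\qquad \curl A=\lambda B\ \text{ in }\R^3,\qquad |A|\le1\ \text{ a.e.\ in }\{\theta=0\}.
\]

(ii) The function $p:=\frac12(|B|^2-1)_+$ has a continuous representative. The bounded open set $\Omega_0:=\{p>0\}$ satisfies $\int_{\Omega_0}|B|^2\,dx>\frac23W(\theta,B)$. The field $B$ is real analytic in $\Omega_0$, and
\[
\curl B=\lambda B\ \text{ in }\Omega_0,\qquad |B(x)|\to1\ \text{ as }\Omega_0\ni x\to\partial\Omega_0.
\]

(iii) We have $\Div(\theta A\otimes A)=\nabla p$ in $\R^3$, and $\theta=0$ a.e.\ outside the closed convex hull of $\Omega_0$.
\end{Th}

These theorems have the following consequences for the original problems.

\begin{Cor}\label{cor}
(i) The infimum of $\mu_1(\Omega)|\Omega|^{1/3}$ over smooth bounded domains equals $1/\Lambda$. Neither this infimum nor \eqref{eq:iso} changes if one only allows simply connected domains of unit volume contained in a fixed, sufficiently large ball.

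(ii) Let $\Omega$ be any measurable set such that $(\one_\Omega,B)$ is optimal for some $B$. Then $\Omega$ is bounded up to a null set, $B$ is bounded, and
\[
|B|^2\ge\frac1{3|\Omega|}\int_\Omega|B|^2\,dx\quad\text{a.e.\ in }\Omega.
\]

(iii) Such a set exists if and only if $\{0<|B|<1\}$ is a null set for some normalized optimal pair.
\end{Cor}

\begin{Rem}
We do not prove that $\{0<\theta<1\}$ is a null set. Thus the existence problem for \eqref{eq:iso} is solved here in the class of densities only. The existence of an optimal \emph{set} remains open, and it is reduced to the condition in Corollary \ref{cor} (iii).
\end{Rem}

Our approach is to eliminate $\theta$. This leads to minimizing, at fixed helicity, the functional
\begin{equation}\label{eq:E}
E(B):=\int_{\R^3}f(B)\,dx,\qquad f(b):=\begin{cases}2|b|&\text{if }|b|\le1,\\ 1+|b|^2&\text{if }|b|>1.\end{cases}
\end{equation}
The integrand $f$ and the layered fields that we use to return to domains come from the work of Kohn and Strang on optimal design \cite{KS}. Densities play a similar role in the maximization of Neumann eigenvalues \cite{BMO}. Since $f$ grows linearly at the origin, one expects compact support, as for field equations with strong absorption \cite{BL}. However, the divergence constraint is nonlocal and there is no comparison principle. We use instead the Lagrange multiplier of that constraint: it is a scalar function which, far from the origin, increases at a definite rate along the field lines.

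The equation for this multiplier has no ellipticity where $|A|\le1$. Equations of this kind appear in congested transport \cite{BCS}, and the continuity of the gradient away from the degenerate set was proved in \cite{CF,SV}. We borrow from these papers the idea of truncating directional derivatives, and the resulting alternative between degenerate and nondegenerate points. Since $A$ is not a gradient and the relation between $A$ and $B$ is multivalued, we give a separate proof.

Section \ref{sec:rel} deals with the minimization of \eqref{eq:E}. Theorems \ref{th:main} and \ref{th:comp} are proved in Section \ref{sec:opt}, while Section \ref{sec:reg} contains the proofs of Theorem \ref{th:reg} and Corollary \ref{cor}.

\section{Solutions to the relaxed problem}\label{sec:rel}

We write $D_r(y)$ for the open ball with centre $y$ and radius $r$, and omit the centre when it is clear. Set
\[
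X:=L^1(\R^3,\R^3)\cap L^2(\R^3,\R^3),\qquad \cV:=\{B\in X:\Div B=0\}.
\]
Since $\cK=\curl(-\Delta)^{-1}$, the form $H(B,B'):=\int_{\R^3}B'\cdot\cK B\,dx$ is symmetric, and the Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{eq:HLS}
|\cK B|_3\le C|B|_{3/2},\qquad |\cK B|_6\le C|B|_2,\qquad |H(B,B')|\le C|B|_{3/2}|B'|_{3/2}.
\end{equation}
If $B\in\cV$, then $\Div\cK B=0$, $\curl\cK B=B$, and $|\nabla\cK B|_2=|B|_2$.

The function $f$ is convex and satisfies
\begin{equation}\label{eq:f}
\max\{2|b|,|b|^2\}\le f(b),\qquad |f(b)-f(b')|\le2(1+|b|+|b'|)|b-b'|.
\end{equation}
Hence $E$ is Lipschitz on bounded subsets of $X$ and lower semicontinuous under weak convergence in $L^2$. Moreover, for $t\in[0,1]$,
\begin{equation}\label{eq:ft}
f(b)\le\frac{|b|^2}t+t,\quad\text{with equality if and only if }t=\min\{|b|,1\}.
\end{equation}
In particular, $B\in\cV$ for every admissible pair. Define
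\[
c:=\inf\{E(B):B\in\cV,\ H(B)=1\},\qquad \Lambda_*:=\frac13\Big(\frac4c\Big)^{4/3}.
\]
From \eqref{eq:HLS} and \eqref{eq:f} we get $c>0$. Replacing $B$ with $B(\cdot/t)$ multiplies $E$ by $t^3$ and $H$ by $t^4$, therefore
\begin{equation}\label{eq:ineq}
H(B)\le\big(E(B)/c\big)^{4/3}\quad\text{for all }B\in\cV.
\end{equation}
We call $B\in\cV\setminus\{0\}$ an \emph{extremal} if equality holds in \eqref{eq:ineq}.

\begin{Lem}\label{lem:pairs}
Every admissible pair satisfies $Q(\theta,B)\le\Lambda_*$. The normalized pairs with $Q(\theta,B)=\Lambda_*$ are exactly the pairs $(\min\{|B|,1\},B)$ with $B$ an extremal.
\end{Lem}
\begin{proof}
We can assume $H(B)>0$. Write $W=W(\theta,B)$ and $V=|\theta|_1$. The inequality between the arithmetic and geometric means gives $W+V\ge4(W/3)^{3/4}V^{1/4}$, that is,
\begin{equation}\label{eq:AMGM}
Q(\theta,B)\ge\frac13\Big(\frac4{W+V}\Big)^{4/3}H(B),
\end{equation}
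with equality if and only if the pair is normalized. For a normalized pair, \eqref{eq:ft} and \eqref{eq:ineq} then yield
\[
Q(\theta,B)\le\frac13\Big(\frac4{E(B)}\Big)^{4/3}H(B)\le\Lambda_*,
\]
and both inequalities are equalities if and only if $\theta=\min\{|B|,1\}$ and $B$ is an extremal. Every pair can be normalized by multiplying $B$ by a constant, so $Q\le\Lambda_*$ always holds. Finally, if $B$ is an extremal and $\theta=\min\{|B|,1\}$, then the right-hand side of \eqref{eq:AMGM} equals $\Lambda_*$. Thus \eqref{eq:AMGM} is an equality and the pair is normalized.
\end{proof}

\begin{Lem}\label{lem:cut}
For every $B\in\cV$ and $R>0$ there exists $B'\in\cV$ such that $B'=B$ in $D_R$, $B'=0$ outside $D_{2R}$, and, with a universal constant $C$,
\[
\|B'\|_{L^q(D_{2R}\setminus D_R)}\le C\|B\|_{L^q(D_{2R}\setminus D_R)},\qquad q=1,2.
\]
\end{Lem}
\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $[0,R]$ and to $0$ on $[2R,\infty)$, with $0\le\chi\le1$ and $|\chi'|\le2/R$. Since $\Div B=0$, the function $\beta:=B\cdot x/|x|$ has zero mean on $S_r:=\partial D_r$ for a.e.\ $r$. On each such sphere define the tangent field $v:=\nabla_{S_r}\Delta_{S_r}^{-1}\beta$. The gradient of the Green function of $S_r$ is bounded by $C|x-y|^{-1}$, whence $\|v\|_{L^q(S_r)}\le Cr\|\beta\|_{L^q(S_r)}$ for $q=1,2$. For $\varphi\in\cC_0^\infty(\R^3)$, integrating by parts on the spheres, we have
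\[
\int_{\R^3}\chi'(|x|)\,v\cdot\nabla\varphi\,dx=-\int_{\R^3}\chi'(|x|)\beta\varphi\,dx=\int_{\R^3}\chi(|x|)\,B\cdot\nabla\varphi\,dx.
\]
So $B':=\chi(|x|)B-\chi'(|x|)v$ has the required properties.
\end{proof}

\begin{Lem}\label{lem:cont}
Let $B_n\in\cV$ be bounded in $X$, with $B_n\weakto B$ in $L^2$ and $\lim_{R\to\infty}\sup_n\int_{|x|>R}|B_n|\,dx=0$. Then $H(B_n)\to H(B)$.
\end{Lem}
\begin{proof}
By interpolation, $B_n$ and $B$ are uniformly small in $L^{3/2}(\R^3\setminus D_R)$ for large $R$, while $\cK B_n$ is bounded in $L^3$. In $D_R$, Rellich's theorem gives $\cK B_n\to\cK B$ strongly in $L^2$.
\end{proof}

The next lemma follows the concentration-compactness scheme of Lions \cite{Lions}.

\begin{Lem}\label{lem:cc}
Let $B_n\in\cV$ satisfy $H(B_n)\to h>0$ and $E(B_n)\to m:=ch^{3/4}$. Then, up to a subsequence and translations, $\lim_{R\to\infty}\sup_n\int_{|x|>R}f(B_n)\,dx=0$ and $B_n$ converges weakly in $L^2$ to an extremal $B$ with $H(B)=h$. In particular, extremals exist.
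\end{Lem}
\begin{proof}
By \eqref{eq:f}, $B_n$ is bounded in $X$. Let $M_n(R):=\sup_y\int_{D_R(y)}f(B_n)\,dx$. Along a subsequence, $M_n$ converges pointwise, and we set $a:=\lim_{R\to\infty}\lim_nM_n(R)\in[0,m]$.

Splitting the double integral in \eqref{eq:H} according to the size of $|x-y|$, we obtain, for $0<\delta<R$,
\[
|H(B_n)|\le\delta|B_n|_2^2+\delta^{-2}|B_n|_1M_n(R)+R^{-2}|B_n|_1^2.
\]
If $a=0$, this gives $H(B_n)\to0$, which is false.

Suppose that $0<a<m$. By a diagonal argument there exist $R_n\to\infty$ such that $M_n(R_n)\to a$ and $M_n(2R_n)\to a$. After translations,
\[
\int_{D_{R_n}}f(B_n)\,dx\to a,\qquad\int_{D_{2R_n}\setminus D_{R_n}}f(B_n)\,dx\to0.
\]
Let $B_n'$ be given by Lemma \ref{lem:cut} with $R=R_n$, and let $B_n'':=B_n-B_n'$. Then $B_n'-B_n\one_{D_{R_n}}\to0$ and $B_n''-B_n\one_{\R^3\setminus D_{2R_n}}\to0$ in $X$. Consequently, $E(B_n')\to a$, $E(B_n'')\to m-a$, and, by \eqref{eq:HLS},
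\[
|H(B_n',B_n'')|\le R_n^{-2}|B_n|_1^2+o(1)\to0.
\]
Applying \eqref{eq:ineq} to $B_n'$ and $B_n''$, we find $m^{4/3}=c^{4/3}h\le a^{4/3}+(m-a)^{4/3}$, which is impossible.

Hence $a=m$. Translate $B_n$ so that a fixed ball carries more than $2m/3$ of $f(B_n)\,dx$ for large $n$. Every other ball with this property intersects it, and the claimed tightness follows. If $B$ is a weak limit point of $B_n$, then $B\in\cV$, $E(B)\le m$, and $H(B)=h$ by Lemma \ref{lem:cont}. So $B$ is an extremal.
\end{proof}

\section{Optimal pairs and related properties}\label{sec:opt}

\begin{Lem}\label{lem:EL}
Let $B$ be an extremal and $\lambda:=3E(B)/(4H(B))$. There exists $\phi\in H^1_{\rm loc}(\R^3)$ such that $A:=\lambda\cK B+\nabla\phi$ satisfies, almost everywhere,
\begin{equation}\label{eq:EL}
A=B\ \text{ if }|B|\ge1,\qquad A=\frac B{|B|}\ \text{ if }0<|B|\le1,\qquad|A|\le1\ \text{ if }B=0.
\end{equation}
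\end{Lem}
\begin{proof}
Let $Z\in\cV$. By convexity and \eqref{eq:ineq}, as $t\to0^+$,
\[
E(B)+t\big(E(B+Z)-E(B)\big)\ge E(B+tZ)\ge cH(B+tZ)^{3/4}=E(B)+2\lambda tH(B,Z)+o(t).
\]
Thus the linear functional $Z\mapsto2\lambda H(B,Z)$ is dominated on $\cV$ by $Z\mapsto E(B+Z)-E(B)$, which is convex and continuous on $X$. By the Hahn--Banach theorem, it has an extension $\ell$ to $X$ with the same bound, and $\ell$ is therefore continuous. There exists $A\in L^2_{\rm loc}$ such that $\ell(Z)=2\int_{\R^3}A\cdot Z\,dx$ for all compactly supported $Z\in L^2$.

Taking $Z=b\one_S$, with $b\in\mathbb Q^3$ and $S$ bounded and measurable, we see that $2A(x)\in\partial f(B(x))$ a.e., which is \eqref{eq:EL}. Finally, $A-\lambda\cK B$ is orthogonal to all divergence-free fields in $\cC_0^\infty$, so it is a gradient.
\end{proof}

Observe that $\curl A=\lambda B$ and that \eqref{eq:EL} implies
\begin{equation}\label{eq:AB}
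|A-B|\le\one_{\{|A|\le1\}},\qquad A\cdot B\ge|B|,\qquad(|A|-1)_+=(|B|-1)_+.
\end{equation}

\begin{Lem}\label{lem:supp}
There exists a universal $R_0$ such that every extremal $B$ with $H(B)=1$ vanishes a.e.\ outside a ball of radius $R_0$. Moreover, $B\in L^6(\R^3,\R^3)$.
\end{Lem}
\begin{proof}
We have $E(B)=c$ and $\lambda=3c/4$, so all the constants below are universal. By \eqref{eq:HLS} and \eqref{eq:AB}, $\|\nabla\phi\|_{L^2(D_2(y))}\le C$ for every $y$. Since $\Delta\phi=\Div(A-B)$ and $|A-B|\le1$, the interior Calder\'on--Zygmund estimate gives
\[
\|\nabla\phi\|_{L^6(D_1(y))}\le C,\quad\text{whence}\quad\|B\|_{L^6(D_1(y))}\le C\qquad\text{for all }y\in\R^3.
\]
By Morrey's inequality, $\phi$ is continuous and $|\phi(x)-\phi(y)|\le C(1+|x-y|)$. By H\"older's inequality, for $0<\delta<1<\rho$,
\[
\lambda|\cK B(x)|\le C\delta^{1/2}+C\delta^{-2}\int_{D_\rho(x)}|B|\,dy+C\rho^{-2}.
\]
Fix $\delta$, $\rho$, and then $\eta>0$, so that the right-hand side is at most $1/2$ whenever the integral is at most $\eta$.

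There exists a universal $R$ such that, after a translation, $\int_{|x|>R}|B|\,dx\le\eta$. Indeed, otherwise a sequence of extremals would violate the tightness in Lemma \ref{lem:cc}. Setting $R_1:=R+\rho$ and using \eqref{eq:AB}, we obtain
\begin{equation}\label{eq:grow}
B\cdot\nabla\phi=A\cdot B-\lambda\cK B\cdot B\ge\frac12|B|\quad\text{a.e.\ outside }D_{R_1}.
\end{equation}

We can assume $\phi(0)=0$. Choose a universal $L$ such that $|\phi|+|x|/4<L$ on $\overline{D_{R_1}}$, and define
\[
\psi_\pm:=\Big(\pm\phi+\frac{|x|}4-L\Big)_+.
\]
These functions belong to $H^1_{\rm loc}(\R^3)$, vanish in $D_{R_1}$, and grow at most linearly. From \eqref{eq:grow},
\[
\pm B\cdot\nabla\psi_\pm\ge\frac14|B|\one_{\{\psi_\pm>0\}}.
\]
For $s\ge1$, let $0\le\zeta_s\in\cC_0^\infty(D_{2s})$ be equal to $1$ in $D_s$, with $|\nabla\zeta_s|\le2/s$. Testing $\Div B=0$ with $\psi_\pm\zeta_s$, we get
\[
\frac14\int_{D_s\cap\{\psi_\pm>0\}}|B|\,dx\le\int_{\R^3}\psi_\pm|B||\nabla\zeta_s|\,dx\le C\int_{|x|>s}|B|\,dx\to0\quad\text{as }s\to\infty.
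\]
Hence $B=0$ a.e.\ in $\{\psi_+>0\}\cup\{\psi_->0\}$. This set contains $\{|x|>4L\}$, so we can take $R_0=4L$.
\end{proof}

By scaling, every extremal has compact support and belongs to $L^6$.

\begin{Rem}
Lemmas \ref{lem:cc} and \ref{lem:supp} use only the convexity of $f$, the bounds \eqref{eq:f}, and the inequalities $|A-B|\le1$ and $A\cdot B\ge|B|$ for $2A\in\partial f(B)$. All of these also hold for $f(b)=2|b|+|b|^2$. Optimizing over the multiples of $B$, we infer that the best constant in $H(B)\le C|B|_1^{2/3}|B|_2^{4/3}$, $B\in\cV$, is achieved, and that all the optimizers have compact support.
\end{Rem}

The construction in the next lemma is that of \cite{KS}.

\begin{Lem}\label{lem:layers}
Let $B\in\cV$ have compact support in an open ball $D$. There exist smooth simply connected domains $\Omega_n\subset D$ and fields $B_n\in\cV$ vanishing outside $\Omega_n$ such that $B_n\weakto B$ in $L^2$ and
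\[
\limsup_n\big(|B_n|_2^2+|\Omega_n|\big)\le E(B).
\]
\end{Lem}
\begin{proof}
The weak topology is metrizable on bounded subsets of $L^2$, and $E$ is continuous on $X$. By a diagonal argument, it is then enough to treat a class of fields that approximate $B$ in $X$. A mollification of $B$ has the form $\curl a$ with $a\in\cC_0^\infty(D,\R^3)$. Replacing $a$ with its piecewise affine interpolant on a fine regular triangulation, we can assume that $B$ is constant on each of finitely many tetrahedra compactly contained in $D$, and vanishes elsewhere.

Let $S$ be one of these tetrahedra and $b$ the value of $B$ on it. If $b=0$ or $|b|\ge1$, we set $B_n=b$ in $S$. Otherwise, choose positively oriented orthonormal coordinates in which $b=te_3$, with $0<t<1$. Let $\chi$ be the $1$-periodic extension of $\one_{[0,t]}$ from $[0,1)$, and let $\gamma(s):=\int_0^s(\chi(\tau)-t)\,d\tau\in[0,1]$. Define in $S$
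\[
\psi_n(x):=\min\Big\{\frac{\gamma(nx_1)}n,\ \dist(x,\partial S)\Big\},\qquad B_n:=b+\curl(\psi_ne_2).
\]
The functions $\psi_n$ are $1$-Lipschitz, vanish on $\partial S$, and tend to $0$ uniformly. Hence the resulting fields $B_n$ belong to $\cV$, are uniformly bounded, and converge weakly to $B$. At the points of $S$ with $\dist(x,\partial S)>1/n$ we have $B_n=\chi(nx_1)e_3$, so
\[
\int_S|B_n|^2\,dx+|S\cap\supp B_n|\to2t|S|=f(b)|S|.
\]
Summing over the tetrahedra, $|B_n|_2^2+|\supp B_n|\to E(B)$.

By Vitali's covering theorem, finitely many disjoint closed balls contained in the open set $D\setminus\supp B_n$ cover it up to measure $1/n$. We let $\Omega_n$ be $D$ with these balls removed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemma \ref{lem:pairs} gives $\Lambda\le\Lambda_*$. Let $B$ be an extremal, which exists by Lemma \ref{lem:cc} and has compact support by Lemma \ref{lem:supp}, and take $\Omega_n$ and $B_n$ from Lemma \ref{lem:layers}. Then $H(B_n)\to H(B)$ by Lemma \ref{lem:cont}, and \eqref{eq:AMGM} yields
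\begin{equation}\label{eq:rec}
\Lambda\ge\liminf_nQ(\one_{\Omega_n},B_n)\ge\frac13\Big(\frac4{E(B)}\Big)^{4/3}H(B)=\Lambda_*.
\end{equation}
So $\Lambda=\Lambda_*$, and the first two statements follow from Lemma \ref{lem:pairs}.

Given an optimal pair, we can normalize it and dilate it so that $H(B)=1$. Then $B$ is an extremal, $\theta=\min\{|B|,1\}$, and $4|\theta|_1=E(B)=c$. We conclude by Lemma \ref{lem:supp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:comp}]
Since $|b|^2/t=\sup_{a\in\R^3}(2a\cdot b-t|a|^2)$, the functional $W$ is convex and weakly lower semicontinuous in $L^2$.

(i) We have $H(B_n)\to3\Lambda$ and $E(B_n)\le4=c(3\Lambda)^{3/4}$, so $E(B_n)\to4$ by \eqref{eq:ineq}. From Lemma \ref{lem:cc}, up to a subsequence and translations, $B_n\weakto B$, where $B$ is an extremal with $E(B)=4$. We can also assume $\theta_n\weakto\theta$. Then $W(\theta,B)\le3$, $|\theta|_1\le1$, and
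\[
4=E(B)\le W(\theta,B)+|\theta|_1\le4.
\]
Hence $W(\theta,B)=3$, $|\theta|_1=1$, and $Q(\theta,B)=\Lambda$. If $\theta$ is a characteristic function, then $|\theta_n|_2^2\le1=|\theta|_2^2$ and $|B_n|_2^2\le3=|B|_2^2$, which gives the strong convergence.

(ii) We can assume that the pair is normalized, so that $B$ is an extremal. The sequence of Lemma \ref{lem:layers} satisfies \eqref{eq:rec}. If $\theta'$ is a weak limit point of $\one_{\Omega_n}$, then $W(\theta',B)+|\theta'|_1\le E(B)$, and \eqref{eq:ft} forces $\theta'=\min\{|B|,1\}=\theta$.
\end{proof}

\section{Regularity of optimal pairs}\label{sec:reg}

In this section $B$ is a fixed extremal, and $\lambda$, $\phi$, $A$ are as in Lemma \ref{lem:EL}. Constants may depend on $B$.

\subsection{The perturbed problem}
The fields $A$ and $B$ need not have weak derivatives, so we first derive our estimates for a uniformly elliptic approximation. For $\eps\in(0,1/2)$, let $g_\eps$ be smooth and nondecreasing, with $g_\eps=\eps$ on $[0,1-\eps]$ and $g_\eps=1$ on $[1,\infty)$. The map $G_\eps(a):=g_\eps(|a|)a$ is the gradient of a uniformly convex function with bounded Hessian. Hence, given a ball $U$, there exists a unique $\phi_\eps\in\phi+H_0^1(U)$ such that
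\[
A_\eps:=\lambda\cK B+\nabla\phi_\eps\quad\text{and}\quad B_\eps:=G_\eps(A_\eps)\quad\text{satisfy}\quad\Div B_\eps=0\ \text{ in }U.
\]
Since $\cK B\in H^1_{\rm loc}$, the method of difference quotients gives $A_\eps,B_\eps\in H^1_{\rm loc}(U)$. Note that $\curl A_\eps=\lambda B$ and that $B_\eps=A_\eps$ where $|A_\eps|\ge1$. Therefore, for every unit vector $e$,
\begin{equation}\label{eq:diff}
\Div\partial_eB_\eps=0\ \text{ in }U,\qquad\partial_eB_\eps=\nabla(A_\eps\cdot e)+\lambda B\times e\ \text{ a.e.\ in }\{A_\eps\cdot e>1\}.
\end{equation}
Let $T(a):=(|a|-1)_+\,a/|a|$, with $T(0)=0$.

\begin{Lem}\label{lem:conv}
As $\eps\to0^+$, $T(A_\eps)\to T(A)$ in $L^2(U)$. Along a sequence, $\max\{A_\eps\cdot e,1\}\to\max\{A\cdot e,1\}$ a.e.\ and in $L^2(U)$ for every unit vector $e$.
\end{Lem}
\begin{proof}
Let $\psi(a):=(|a|-1)_+$. We have $G_\eps-T=\nabla\psi_\eps$, where $\psi_\eps$ is convex and $0\le\psi_\eps-\psi\le2\eps$. By \eqref{eq:EL}, $B-T(A)\in\partial\psi(A)$. Adding the two subgradient inequalities,
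\[
\big(B_\eps-T(A_\eps)-B+T(A)\big)\cdot(A_\eps-A)\ge\psi_\eps(A_\eps)-\psi_\eps(A)+\psi(A)-\psi(A_\eps)\ge-2\eps.
\]
Since $T$ is the identity minus the projection onto the closed unit ball, $(T(a)-T(a'))\cdot(a-a')\ge|T(a)-T(a')|^2$. As $B_\eps-B$ is divergence-free and $\phi_\eps-\phi\in H^1_0(U)$, it follows that
\[
0=\int_U(B_\eps-B)\cdot(A_\eps-A)\,dx\ge\int_U|T(A_\eps)-T(A)|^2\,dx-2\eps|U|.
\]
The second statement holds because $(a\cdot e-1)_+$ is a continuous function of $T(a)$, bounded by $|T(a)|$.
\end{proof}

\begin{Lem}\label{lem:Cacc}
Let $D_\rho\subset D_r$ be concentric balls, with $\rho<r$.

(i) For every unit vector $e$, the function $w:=(A\cdot e-1)_+$ belongs to $H^1_{\rm loc}(\R^3)$ and, for all $k\ge0$,
\[
\int_{D_\rho}|\nabla(w-k)_+|^2\,dx\le\frac C{(r-\rho)^2}\int_{D_r}(w-k)_+^2\,dx+C\,\big|D_r\cap\{w>k\}\big|^{2/3}.
\]

(ii) If $0<\delta\le1$ and $a\in\R^3$ satisfies $|a|\ge1+\delta$, then
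\[
\bigg(\frac{|D_{r/2}\cap\{|A|\le1\}|}{r^3}\bigg)^{1/3}\le\frac{C_\delta}{r^3}\int_{D_r}|A-a|^2+r^2|B|^2\,dx.
\]
\end{Lem}
\begin{proof}
Take $U\supset\overline{D_r}$.

(i) Let $k>0$ and $u_\eps:=(A_\eps\cdot e-1-k)_+$, and let $\zeta$ be a standard cut-off function between $D_\rho$ and $D_r$. Testing \eqref{eq:diff} with $u_\eps\zeta^2$, we get $\int(\nabla u_\eps+\lambda B\times e)\cdot\nabla(u_\eps\zeta^2)\,dx=0$, whence
\[
\int_{D_\rho}|\nabla u_\eps|^2\,dx\le\frac C{(r-\rho)^2}\int_{D_r}u_\eps^2\,dx+C|B|_6^2\,\big|D_r\cap\{u_\eps>0\}\big|^{2/3}.
\]
Letting $\eps\to0^+$ and using Lemma \ref{lem:conv}, we obtain the claim with $\{w\ge k\}$ in place of $\{w>k\}$. The stated form, for any $k\ge0$, follows by applying this to $k'>k$ and letting $k'\to k$.

(ii) Let $e:=a/|a|$ and $v_\eps:=(1+\delta-\max\{A_\eps\cdot e,1\})_+$. We claim that
\begin{equation}\label{eq:veps}
v_\eps\le|B_\eps-a|\le\frac3\delta\,|T(A_\eps)-T(a)|.
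\end{equation}
If $A_\eps\cdot e>1$, then $B_\eps=A_\eps$ and the first inequality is clear. Otherwise $B_\eps\cdot e\le1$, so $|B_\eps-a|\ge\delta=v_\eps$. As for the second inequality, recall that $|T(a)|\ge\delta$. If $|A_\eps|\le1$, then $T(A_\eps)=0$ and $|B_\eps-a|\le2+|T(a)|$. If $|A_\eps|>1$, we use that $z=T(z)+T(z)/|T(z)|$ for $|z|>1$, together with $\big|y/|y|-y'/|y'|\big|\le2|y-y'|/|y'|$.

Let $\zeta\in\cC_0^\infty(D_r)$ be equal to $1$ in $D_{r/2}$, with $|\zeta|+r|\nabla\zeta|+r^2|D^2\zeta|\le C$. We test \eqref{eq:diff} with $v_\eps\zeta^2$. Almost everywhere in $\{\nabla v_\eps\ne0\}$ we have $\partial_eB_\eps=-\nabla v_\eps+\lambda B\times e$. In the remaining term, which also involves the degenerate region, we integrate by parts in the direction $e$. This gives
\[
\int_{D_r}\zeta^2|\nabla v_\eps|^2\,dx=\lambda\int_{D_r}\zeta^2(B\times e)\cdot\nabla v_\eps\,dx-\int_{D_r}(B_\eps-a)\cdot\partial_e\big(v_\eps\nabla\zeta^2\big)\,dx.
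\]
From the Young and Sobolev inequalities and \eqref{eq:veps},
\[
|\zeta v_\eps|_6^2\le C_\delta\int_{D_r}|B|^2+r^{-2}|T(A_\eps)-T(a)|^2\,dx.
\]
By Lemma \ref{lem:conv}, $v_\eps\to\delta$ a.e.\ in $U\cap\{|A|\le1\}$. Since $|T(A)-T(a)|\le|A-a|$, Fatou's lemma concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:reg}}
Lemma \ref{lem:Cacc} (i) says that $w$ belongs to an upper De Giorgi class. We recall two standard properties of such functions (see \cite[Chapter 7]{Giusti}), in which all suprema are essential. First, $w$ is locally bounded. Second, for every $\sigma\in(0,1)$ there exist $\kappa\in(0,1)$ and $C>0$ such that, for $k\ge0$ and $r\le1$,
\begin{equation}\label{eq:DG}
|D_r\cap\{w\le k\}|\ge\sigma|D_r|\quad\Longrightarrow\quad\sup_{D_{r/2}}(w-k)_+\le(1-\kappa)\sup_{D_{2r}}(w-k)_++Cr^{1/2}.
\end{equation}
The first property, with $e=\pm e_1,\pm e_2,\pm e_3$, shows that $A$ is locally bounded. Since $|A|\le1$ outside the compact set $\supp B$, both $A$ and $B$ are bounded.

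We denote by $(u)_{x,r}$ the mean value of $u$ over $D_r(x)$.

\begin{Lem}\label{lem:epsreg}
Let $x_0\in\R^3$ and $|a|>1$, and assume that $(|A-a|^2)_{x_0,r}\to0$ as $r\to0^+$. Then, in a neighbourhood of $x_0$, $A$ has a continuous representative with $|A|>1$.
\end{Lem}
\begin{proof}
Fix $\delta\in(0,1]$ with $|a|\ge1+3\delta$, and set
\[
\cE(x,r):=\big(|A-(A)_{x,r}|^2\big)_{x,r}+r.
\]
Suppose that $|(A)_{x,r}|\ge1+\delta$ and $\cE(x,r)\le1$, and write $D=D_{r/2}(x)$. By \eqref{eq:AB}, Lemma \ref{lem:Cacc} (ii), and the boundedness of $B$,
\[
(|A-B|^2)_{x,r/2}\le C_\delta\,\cE(x,r)^3.
\]
Define
\[
A':=\nabla\Delta^{-1}\Div\big((A-B)\one_D\big)+\lambda\cK(B\one_D).
\]
The operator $\nabla\Delta^{-1}\Div$ is an orthogonal projection in $L^2$, and the second summand is bounded by $Cr$. Hence $(|A'|^2)_{x,r/2}\le C_\delta\cE(x,r)^2$. Since $\Delta A=\nabla\Div(A-B)-\lambda\curl B$, the field $A-A'$ is harmonic in $D$. The interior estimates for harmonic functions give, for $0<\tau\le1/4$,
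\[
\cE(x,\tau r)\le(C_0\tau^2+\tau)\,\cE(x,r)+C_\delta\tau^{-3}\cE(x,r)^2,
\]
with $C_0$ universal.

Fix $\tau$ such that $C_0\tau^2+\tau\le1/8$, and then $\eta\in(0,1)$ such that $C_\delta\tau^{-3}\eta\le1/8$ and $2\tau^{-3/2}\eta^{1/2}\le\delta$. By assumption, there exists $r>0$ such that $\cE(x,r)<\eta$ and $|(A)_{x,r}|>1+2\delta$ for $x=x_0$, hence for all $x$ in a neighbourhood of $x_0$. Since $|(A)_{x,\tau s}-(A)_{x,s}|\le\tau^{-3/2}\cE(x,s)^{1/2}$, induction on $j\ge0$ gives
\[
\cE(x,\tau^jr)\le4^{-j}\eta,\qquad|(A)_{x,\tau^jr}|\ge1+\delta,\qquad|(A)_{x,\tau^{j+1}r}-(A)_{x,\tau^jr}|\le2^{-j-1}\delta.
\]
Thus the continuous functions $x\mapsto(A)_{x,\tau^jr}$ converge uniformly in that neighbourhood. Their limit is the required representative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reg}]
By Lemma \ref{lem:pairs}, $B$ is an extremal and $\theta=\min\{|B|,1\}$. Let $V=|\theta|_1$. Since $E(B)=4V$ and $H(B)=3\Lambda V^{4/3}$, the two definitions of $\lambda$ agree. Then (i) follows from Lemma \ref{lem:EL} and the boundedness of $A$.

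(ii) The function $m(x):=\lim_{r\to0^+}\sup_{D_r(x)}|A|$ is upper semicontinuous, and $|A|\le m$ a.e. Let $m(x_0)>1$. The essential ranges of $A$ over the balls $D_r(x_0)$ are nested compact sets, and their intersection contains a vector $a$ with $|a|=m(x_0)$. With $e=a/|a|$ and $w=(A\cdot e-1)_+$, we have $\sup_{D_r(x_0)}w\to|a|-1$ as $r\to0^+$.

For $0\le k<|a|-1$, the set $\{w\le k\}$ has density zero at $x_0$. Otherwise, applying \eqref{eq:DG} along a sequence $r\to0^+$, we would get $|a|-1-k\le(1-\kappa)(|a|-1-k)$. Since $A$ is bounded, it follows that $(A\cdot e)_{x_0,r}\to|a|$, and so
\[
(|A-a|^2)_{x_0,r}\le\sup_{D_r(x_0)}|A|^2-2|a|(A\cdot e)_{x_0,r}+|a|^2\to0.
\]
By Lemma \ref{lem:epsreg}, $\{m>1\}$ is open, and in it $A$ is continuous and $|A|=m$. Therefore $\frac12(m^2-1)_+$ is a representative of $p$. It is continuous in $\{m>1\}$, and it is continuous at its zeros because it is nonnegative and upper semicontinuous.

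In $\Omega_0=\{m>1\}$ we have $B=A$, so $\curl B=\lambda B$ and $-\Delta B=\lambda^2B$. Thus $B$ is analytic there, and the boundary condition expresses the continuity of $p$. Moreover,
\[
\int_{\Omega_0}\big(|B|^2-1\big)\,dx=\int_{\R^3}\Big(\frac{|B|^2}\theta-\theta\Big)\,dx=2V=\frac23W(\theta,B),
\]
which gives the energy bound and shows that $\Omega_0\ne\emptyset$.

(iii) Let $Y\in\cC_0^\infty(\R^3,\R^3)$ and $\Phi_t:=\mathrm{id}+tY$ with $|t|$ small. Define
\[
B_t:=\frac{D\Phi_t\,B}{\det D\Phi_t}\circ\Phi_t^{-1},\qquad a_t:=\big(D\Phi_t^{-T}\cK B\big)\circ\Phi_t^{-1}.
\]
Then $B_t\in\cV$ has compact support and $\curl a_t=B_t$. Since $a_t-\cK B_t$ is the gradient of a function in $H^1_{\rm loc}$, we have $H(B_t)=\int_{\R^3}a_t\cdot B_t\,dx=H(B)$. Hence
\[
E(B_t)=\int_{\{B\ne0\}}f\Big(\frac{D\Phi_t\,B}{\det D\Phi_t}\Big)\det D\Phi_t\,dx
\]
has a minimum at $t=0$. Where $B\ne0$ we have $\nabla f(B)=2A$ and $2A\cdot B-f(B)=2p$, so differentiating gives
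\[
\int_{\R^3}\theta\,A\cdot(DY\,A)\,dx=\int_{\R^3}p\,\Div Y\,dx.
\]
This is the stated equation. As $\theta$ and $p$ have compact support, it holds for every smooth $Y$.

Suppose that the half-space $\{x\cdot e>s\}$ does not meet $\Omega_0$. Take $Y=\gamma(x\cdot e)e$, where $\gamma'>0$ on $(s,\infty)$ and $\gamma'=0$ elsewhere. The right-hand side vanishes, so $B\cdot e=0$ a.e.\ in that half-space. Since $\Omega_0$ is bounded, a point outside its closed convex hull has a neighbourhood contained in three such half-spaces with linearly independent normals. Thus $B=0$, and $\theta=0$, a.e.\ in that neighbourhood.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For every smooth bounded domain we have $\mu_1(\Omega)|\Omega|^{1/3}\ge|\Omega|^{1/3}/\nu(\Omega)\ge1/\Lambda$. Apply Theorem \ref{th:comp} (ii) to an optimal pair with $|\theta|_1=1$. The domains $\Omega_n$ are simply connected, so $\mu_1(\Omega_n)=1/\nu(\Omega_n)$. They lie in a fixed ball and $|\Omega_n|\to1$, hence rescaling them to unit volume proves (i).

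If $(\one_\Omega,B)$ is optimal and normalized, then $\one_\Omega=\min\{|B|,1\}$ and the mean value of $|B|^2$ over $\Omega$ equals $3$. Together with Theorems \ref{th:main} and \ref{th:reg} (i), this gives (ii). Finally, (iii) follows from the identity $\theta=\min\{|B|,1\}$.
\end{proof}

\end{document}
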